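\documentclass[nofootinbib,onecolumn,notitlepage,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hG}{\hat{G}}

\begin{document}

\title{Exact range of validity of the DPSV trick in Horndeski theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trick of Deffayet et al.\ (DPSV) uses Einstein equations to remove the second derivatives of the metric from the linearized Galileon equation. We determine when this is possible in the full Horndeski theory. On an arbitrary background the trick works precisely when gravitational waves are not birefringent, and it is then justified by an explicit covariant gauge choice. Our main result is that the trick works on an open family of regular static, spherically symmetric vacuum solutions if and only if $G_{5X}=0$ and $(G_4-XG_{5\pi})^2$ is linear in $X$. In that case it works on every background. In the remaining $\mathcal{L}_4$ theories it works exactly where the level surfaces of the Galileon are umbilic, which in the static, spherically symmetric case means on the photon spheres.
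\end{abstract}

\maketitle

\section{Introduction}

Horndeski theories~\cite{Horndeski,KYY} are a standard setting for constructing non-singular cosmologies, hairy black holes and wormholes. In the mostly positive signature their Lagrangian is
\begin{equation}
\label{eq:L}
\begin{aligned}
\mathcal{L}={}&F-K\Box\pi+G_4R+G_{4X}\left[(\Box\pi)^2-\pi_{;\mu\nu}\pi^{;\mu\nu}\right]\\
&+G_5G^{\mu\nu}\pi_{;\mu\nu}-\frac{G_{5X}}{6}\left[(\Box\pi)^3-3\Box\pi\,\pi_{;\mu\nu}\pi^{;\mu\nu}+2\pi_{;\mu\nu}\pi^{;\nu\rho}\pi_{;\rho}{}^{;\mu}\right],
\end{aligned}
\end{equation}
where $F$, $K$, $G_4$, $G_5$ are smooth functions of the Galileon $\pi$ and of $X=-\frac12\partial_\mu\pi\partial^\mu\pi$, and subscripts $\pi$, $X$ denote partial derivatives. We speak of the $\mathcal{L}_3$ subclass if $G_4=1/(2\kappa)$ and $G_5=0$, of $\mathcal{L}_4$ if $G_{5X}=0$, and of $\mathcal{L}_5$ otherwise.

Solutions of these theories often suffer from ghosts or gradient instabilities. Testing for them by reducing the quadratic action to its dynamical variables is laborious even for a static, spherically symmetric background~\cite{KobaOdd,KobaEven}, and more so for a dynamical one~\cite{KV}.

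A shortcut was proposed for $\mathcal{L}_3$ by Deffayet, Pujol\`as, Sawicki and Vikman (DPSV)~\cite{DPSV}. One eliminates the curvature from the Galileon equation by means of Einstein equations and reads off the acoustic metric of the scalar mode from what is left. The trick underlies several no-go theorems~\cite{Rubakov,MS}. For the flat FLRW background it was justified as a gauge choice and extended beyond $\mathcal{L}_3$ in Refs.~\cite{gauges1,gauges2}. For a static, spherically symmetric background Mironov and Volkova~\cite{MV} identified the corresponding gauge in $\mathcal{L}_3$. They also found that the trick fails in $\mathcal{L}_4$, since four curvature components enter the Galileon equation while only three Einstein equations are available.

Two other works are close to ours. Bettoni and Zumalac\'arregui~\cite{BZ} removed the Ricci tensor from the non-linear Galileon equation in $\mathcal{L}_4$. They found a residual coupling to the Weyl tensor, which is absent for the generalized DBI Galileons. Their technique does not apply to $\mathcal{L}_5$, where the equation is quadratic in curvature. This does not settle the linearized problem, as the FLRW example shows. Reall~\cite{Reall} proved that the characteristics of any Horndeski theory involve an effective metric and a Weyl-like tensor that mixes the polarizations. To our knowledge, it has remained open which Horndeski theories admit the trick on their solutions. The question is most delicate in spherical symmetry. There the field equations tie the whole curvature tensor to the Galileon, so a tuning of the four functions in eq.~\eqref{eq:L} could cancel the obstruction.

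In this note we answer this question. We prove that the trick works on an open family of regular static, spherically symmetric vacuum solutions if and only if
\begin{equation}
\label{eq:main}
G_{5X}=0,\qquad \frac{\partial^2}{\partial X^2}\left(G_4-XG_{5\pi}\right)^2=0
\end{equation}
in the corresponding range of $\pi$ and $X$, and that it then works without any symmetry. In Sec.~\ref{sec:eqs} we put the field equations in a compact form. In Sec.~\ref{sec:general} we give the criterion for the trick on an arbitrary background and find the gauge that justifies it. This extends the positive result of Ref.~\cite{MV} to any Horndeski theory and any background on which the trick can be carried out. In Sec.~\ref{sec:L4} we find all such backgrounds in $\mathcal{L}_4$. In Sec.~\ref{sec:L5} we exclude every $\mathcal{L}_5$ theory and arrive at eq.~\eqref{eq:main}. We conclude in Sec.~\ref{sec:concl}.

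\section{Field equations}
\label{sec:eqs}

We use double forms~\cite{Kulkarni}; a related language was applied to Horndeski theory in Ref.~\cite{forms}. A $(k,l)$-form is a tensor with two antisymmetric groups of $k$ and $l$ indices, and the product of two forms is the wedge product in both groups. Symmetric tensors, such as
\begin{equation*}
g_{\mu\nu},\qquad P_{\mu\nu}=\partial_\mu\pi\,\partial_\nu\pi,\qquad \Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\pi,
\end{equation*}
are $(1,1)$-forms, and the Riemann tensor is a $(2,2)$-form $\cR$. These objects commute, and $P^2=0$. \emph{All index-free products and powers of tensors below are of this kind.} The product of two symmetric tensors has the algebraic symmetries of the Riemann tensor,
\begin{equation*}
(UV)^{\mu\nu}{}_{\rho\sigma}=U^\mu_\rho V^\nu_\sigma+U^\nu_\sigma V^\mu_\rho-U^\mu_\sigma V^\nu_\rho-U^\nu_\rho V^\mu_\sigma .
\end{equation*}
We describe $(3,3)$-forms by their duals,
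\begin{equation}
\label{eq:dual}
(UVY)^\mu_\nu=\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\tau}U^\rho_\alpha V^\sigma_\beta Y^\tau_\gamma,\qquad
(U\cR)^\mu_\nu=\tfrac14\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\tau}U^\rho_\alpha R^{\sigma\tau}{}_{\beta\gamma},
\end{equation}
and $(4,4)$-forms by scalars: the product of $U$ with a $(3,3)$-form $E$ is $U_{\mu\nu}E^{\mu\nu}$. For example, $(g\cR)^{\mu\nu}=-G^{\mu\nu}$, $g^2\cR=R$ and $g^4=24$.

For tensors that are diagonal in an orthonormal frame the rules are elementary. One writes $U=\sum_iU_i\epsilon_i$ and $\cR=\sum_{i<j}\cR_{ij}\epsilon_i\epsilon_j$, where $U_i=U^i_i$, $\cR_{ij}=R^{ij}{}_{ij}$ (no summation), and the $\epsilon_i$ are commuting symbols with $\epsilon_i^2=0$. Then $E^i_i$ is the coefficient of $\prod_{j\neq i}\epsilon_j$, and a scalar is the coefficient of $\epsilon_0\epsilon_1\epsilon_2\epsilon_3$.

Let $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\chi=\delta\pi$, and write the variation of the action as $\int\sqrt{-g}\,(E^{\mu\nu}h_{\mu\nu}-2S\chi)$. The Einstein equations $E=0$ are known, see Ref.~\cite{KYY} or Appendix A of Ref.~\cite{Papallo}. In our notation
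\begin{equation}
\label{eq:E}
E=C\cR+\frac{c_X}{6}\Phi^3+\frac12(a_Xg+b_XP)\Phi^2+(mg+nP)g\Phi+(pg+qP)g^2,\qquad C=ag+bP+c\Phi,
\end{equation}
where
\begin{equation}
\label{eq:coeffs}
\begin{gathered}
a=G_4-2XG_{4X}+XG_{5\pi},\qquad b=G_{5\pi}-G_{4X},\qquad c=XG_{5X},\\
m=\tfrac12(XK_X-G_{4\pi}-2XG_{4\pi X}),\qquad n=\tfrac12(K_X-4G_{4\pi X}+G_{5\pi\pi}),\\
p=\tfrac1{12}(F-2XF_X+2XK_\pi),\qquad q=-\tfrac14(F_X-2K_\pi+2G_{4\pi\pi}).
\end{gathered}
\end{equation}
These coefficients satisfy three identities:
\begin{equation}
\label{eq:ident}
b+2Xb_X=a_X+c_\pi,\qquad 2Xn=2m+a_\pi,\qquad q+2Xq_X=3p_X+m_\pi .
\end{equation}

For a polynomial $Y$ in $g,P,\Phi,\cR$ we denote by $Y_g,Y_P,Y_\Phi,Y_{\cR}$ its formal derivatives. In $Y_X$ and $Y_\pi$ only the coefficients are differentiated. We shall constantly use
\begin{equation}
\label{eq:D}
D\equiv E_\Phi=c\cR+\frac{c_X}{2}\Phi^2+(a_Xg+b_XP)\Phi+(mg+nP)g .
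\end{equation}
The Galileon equation is $S=0$ with
\begin{equation}
\label{eq:S}
\begin{aligned}
S={}&D\cR-\frac c2\cR^2+\frac{c_{XX}}{24}\Phi^4+\frac16(a_{XX}g+b_{XX}P)\Phi^3\\
&+\frac12(m_Xg+n_XP)g\Phi^2+(p_Xg+q_XP)g^2\Phi-\frac{p_\pi}{4}g^4,
\end{aligned}
\end{equation}
so that
\begin{equation}
\label{eq:SRSPhi}
S_{\cR}=E_\Phi=D,\qquad S_\Phi=E_X .
\end{equation}

To verify eq.~\eqref{eq:S} it is enough to check the Noether identity
\begin{equation}
\label{eq:noether}
\nabla_\mu E^{\mu\nu}=-S\,\partial^\nu\pi,
\end{equation}
which determines $S$. This identity reads $dE=-\iota S$, where $d$ is the covariant exterior derivative in the first group of indices and $\iota$ is the contraction with $\partial\pi$ in the second. We have $dg=d\cR=0$, $dP=-d\pi\,\Phi$, $d\Phi=-\iota\cR$, $dX=-\iota\Phi$, $\iota g=d\pi$, $\iota P=-2Xd\pi$ and $d\pi\,P=0$. Therefore
\begin{equation*}
dE+\iota S=d\pi\,\big(E_\pi-\Phi E_P+S_g-2XS_P\big)\big|_{P=0}+(\iota\Phi)(S_\Phi-E_X)+(\iota\cR)(S_{\cR}-E_\Phi).
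\end{equation*}
The last two terms vanish by eq.~\eqref{eq:SRSPhi}. In the first bracket the $g^3$ terms cancel. The coefficients of $\Phi\cR$, $g\cR$ and $g^2\Phi$ vanish by the three identities~\eqref{eq:ident}, and those of $\Phi^3$ and $g\Phi^2$ vanish by the $X$-derivatives of the first two.

The tensor $C_{\mu\nu}$ is the effective metric of Ref.~\cite{Reall}, up to normalization. \emph{Throughout the paper we assume that $\det C\equiv\det C^\mu_\nu\neq0$.} We denote the inverse of $C_{\mu\nu}$ by $\tilde C^{\mu\nu}$. We need three standard algebraic facts, valid in four dimensions for any signature of $C$ (see Ref.~\cite{Kulkarni}).
\begin{itemize}
\item[(a)] Multiplication by $C$ is injective on $(1,1)$-forms and on $(2,1)$-forms.
\item[(b)] A tensor with Riemann symmetries is uniquely a sum $\lambda C+\cW$, where $\lambda$ is symmetric and $\cW$ is traceless with respect to $\tilde C$, or equivalently $C\cW=0$. We call $\cW$ its $C$-Weyl part.
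\item[(c)] The product is a non-degenerate pairing of tensors with Riemann symmetries, since it contracts one factor with the double dual of the other. The two summands in (b) are orthogonal, so the pairing is non-degenerate on $C$-Weyl tensors too.
\end{itemize}

\section{DPSV trick for an arbitrary background}
\label{sec:general}

Let $\simeq$ denote equality up to terms with at most one derivative of $h$ and $\chi$. We regard $\nabla_\mu\nabla_\nu$ as a $(1,1)$-form $\nabla\nabla$ acting on the perturbations. Then $\delta\cR\simeq-\frac12(\nabla\nabla)h$ and $\delta\Phi\simeq\nabla\nabla\chi$, while eqs.~\eqref{eq:E} and~\eqref{eq:SRSPhi} give
\begin{equation}
\label{eq:lin}
\delta E\simeq C\,\delta\cR+D\,\delta\Phi,\qquad \delta S\simeq D\,\delta\cR+E_X\,\delta\Phi .
\end{equation}

We say that \emph{the trick works} at a point if, for some symmetric tensor $\lambda$, the combination $\delta S-\lambda_{\mu\nu}\delta E^{\mu\nu}$ contains no second derivatives of $h$ there. This covers all contractions of Einstein equations with background tensors, in particular those used in Refs.~\cite{DPSV,gauges1,MV}. The unwanted terms are $(D-\lambda C)\,\delta\cR$, and $\delta\cR$ at a point is an arbitrary tensor with Riemann symmetries. By (c), the trick works if and only if
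\begin{equation}
\label{eq:crit}
D=\lambda C,
\end{equation}
that is, if and only if the $C$-Weyl part $\cW$ of the tensor~\eqref{eq:D} vanishes. Up to duality and normalization, $\cW$ is the Weyl-like tensor of Ref.~\cite{Reall}. The multiplier $\lambda$ is unique by (a), and the resulting equation is
\begin{equation}
\label{eq:Z}
\delta S-\lambda\,\delta E\simeq Z^{\mu\nu}\nabla_\mu\nabla_\nu\chi,\qquad Z=E_X-\lambda^2C .
\end{equation}

It does not yet follow that $Z^{\mu\nu}$ is the inverse acoustic metric. As stressed in Refs.~\cite{gauges1,MV}, in some gauges $h$ is of the order of $\partial\chi$, and then the omitted first derivatives of $h$ matter. Let us show that this can always be avoided. Suppose that the background solves the field equations, that $C$ is Lorentzian, and that eq.~\eqref{eq:crit} holds in an open region. We define
\begin{equation}
\label{eq:gauge}
\hat h_{\mu\nu}=h_{\mu\nu}-2\lambda_{\mu\nu}\chi,\qquad
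H_\nu=\tilde C^{\alpha\beta}\left(\nabla_\alpha\hat h_{\beta\nu}-\tfrac12\nabla_\nu\hat h_{\alpha\beta}\right).
\end{equation}
For $G_{4X}=G_5=0$, variables and gauges of this type were used in Refs.~\cite{PR,DFL,EZ}.

By eqs.~\eqref{eq:lin} and~\eqref{eq:crit}, $\delta E\simeq-\frac12C(\nabla\nabla)\hat h$. If the generalized delta in eq.~\eqref{eq:dual} is written as a product of two Levi-Civita tensors, $g$ enters $\delta E^{\mu\nu}$ only through their normalization. Hence $\delta E^{\mu\nu}$ is, in its principal part, $-\det C$ times the linearized Einstein tensor of the metric $C$:
\begin{equation}
\label{eq:dE}
\delta E^{\mu\nu}\simeq\frac{\det C}{2}\left(\tilde C^{\mu\alpha}\tilde C^{\nu\beta}-\tfrac12\tilde C^{\mu\nu}\tilde C^{\alpha\beta}\right)\left(\Box_C\hat h_{\alpha\beta}-2\nabla_{(\alpha}H_{\beta)}\right),
\qquad \Box_C=\tilde C^{\alpha\beta}\nabla_\alpha\nabla_\beta .
\end{equation}
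Under $h_{\mu\nu}\to h_{\mu\nu}+2\nabla_{(\mu}\zeta_{\nu)}$, $\chi\to\chi+\zeta^\mu\partial_\mu\pi$, the vector $H_\nu$ changes by $\Box_C\zeta_\nu$ plus lower derivatives of $\zeta$. So any perturbation can be brought locally to the gauge $H_\nu=0$ by solving a wave equation. In this gauge the complete linearized system is
\begin{equation}
\label{eq:system}
\Box_C\hat h_{\mu\nu}\simeq0,\qquad Z^{\mu\nu}\nabla_\mu\nabla_\nu\chi\simeq0 .
\end{equation}

The gauge is also preserved by the evolution. Indeed, consider a solution of the system obtained by deleting the $\nabla H$ term of eq.~\eqref{eq:dE} from $\delta E=0$ and keeping $\delta S-\lambda\,\delta E=0$. On it both $\delta E$ and $\delta S$ are linear in $\nabla H$. The linearized identity~\eqref{eq:noether} then becomes a homogeneous wave equation for $H_\nu$ with principal part $\Box_CH_\nu$, so $H_\nu$ stays zero if its Cauchy data vanish.

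The principal part of the system~\eqref{eq:system} is diagonal and of second order in every field, so the omitted terms do not affect the dispersion relations at high momenta. The two-derivative part of the quadratic action $\frac12\int\sqrt{-g}\,(h\,\delta E-2\chi\,\delta S)$ splits in the same way:
\begin{equation}
\int d^4x\sqrt{-g}\left[-\tfrac14\,\hat h\,C(\nabla\nabla)\hat h+Z^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi\right].
\end{equation}
Thus, \emph{whenever the trick works in an open region of a solution with Lorentzian $C$, it gives the correct derivative part of the action for the scalar mode, and it corresponds to the gauge $H_\nu=0$.}

Conversely, a failure of the trick cannot be blamed on the gauge, because it signals birefringence. This can be extracted from the analysis of Ref.~\cite{Reall}, and we give a direct proof. Let $C$ be Lorentzian. For a wave covector $\xi$ put $\Xi_{\mu\nu}=\xi_\mu\xi_\nu$. By eq.~\eqref{eq:lin}, the physical polarizations are the solutions of
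\begin{equation}
\label{eq:char}
\Xi\,(Ch-2D\chi)=0,\qquad \Xi\,(Dh-2E_X\chi)=0,
\end{equation}
taken modulo $h_{\mu\nu}=\xi_{(\mu}\zeta_{\nu)}$. We say that there is \emph{no birefringence} if at least two independent polarizations exist for every $\xi\neq0$ with $\tilde C^{\mu\nu}\xi_\mu\xi_\nu=0$. For such $\xi$ the equation $\Xi Ce=0$ describes plane waves of General Relativity with metric $C$. Its solutions $e_{\mu\nu}$ modulo gauge form a two-dimensional space $\mathcal T_\xi$.

If $D=\lambda C$, every $h\in\mathcal T_\xi$ solves eqs.~\eqref{eq:char} with $\chi=0$, so there is no birefringence. Suppose instead that $\Xi De\neq0$ for some $e\in\mathcal T_\xi$. Multiplying the first equation by $e$ gives $\chi=0$, hence $h\in\mathcal T_\xi$, and the second equation leaves only one polarization. So the absence of birefringence requires $(\Xi e)D=0$ for all such $\xi$ and $e$. The tensors $\Xi e$ span a non-zero subspace of $C$-Weyl tensors which is invariant under the Lorentz group of $C$. Real Weyl tensors form an irreducible representation, so this subspace contains all of them, and $\cW=0$ by (c). Thus, \emph{the trick works at a point if and only if there is no birefringence there.}

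Let us now specialize to $\pi=\pi(r)$ and
\begin{equation}
\label{eq:metric}
ds^2=-A(r)\,dt^2+\frac{dr^2}{B(r)}+J^2(r)\left(d\theta^2+\sin^2\theta\,d\varphi^2\right).
\end{equation}
In the orthonormal frame $0,1,2,3=t,r,\theta,\varphi$ all background tensors are diagonal, with $P=-2X\epsilon_1$ and
\begin{equation}
\label{eq:Phi}
\Phi_0=B\pi'\frac{A'}{2A},\qquad \Phi_1=B\pi''+\frac{B'\pi'}{2},\qquad \Phi_2=\Phi_3=B\pi'\frac{J'}{J}.
\end{equation}
Here $2C_0$, $2C_1$, $2C_2$ are the functions $\mathcal G$, $\mathcal F$, $\mathcal H$ of Ref.~\cite{KobaOdd}, so $C$ is Lorentzian whenever the odd-parity sector is stable.

Being unique, $\lambda$ inherits the invariance of $C$ and $D$ under reflections of the frame vectors and under $2\leftrightarrow3$. So it is diagonal with $\lambda_2=\lambda_3$, and eq.~\eqref{eq:crit} reads $D_{ij}/(C_iC_j)=\lambda_i/C_i+\lambda_j/C_j$. These are four equations for three unknowns, in agreement with the counting of Ref.~\cite{MV}. They are solvable if and only if
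\begin{equation}
\label{eq:W}
W\equiv\frac{D_{01}}{C_0C_1}+\frac{D_{23}}{C_2^2}-\frac{D_{02}}{C_0C_2}-\frac{D_{12}}{C_1C_2}=0 .
\end{equation}
The same algebra applies to an FLRW background, where isotropy gives $W=0$ identically.

As a check, in $\mathcal{L}_3$ we have $\lambda=\kappa K_X(Xg+P)$, and eq.~\eqref{eq:Z} gives
\begin{equation*}
\begin{aligned}
Z^0_0&=-\tfrac12F_X+K_\pi-XK_{\pi X}+(K_X+XK_{XX})\Phi_1+2K_X\Phi_2+\kappa X^2K_X^2,\\
Z^1_1&=-\tfrac12F_X-XF_{XX}+K_\pi+XK_{\pi X}+(K_X+XK_{XX})(\Phi_0+2\Phi_2)-3\kappa X^2K_X^2,\\
Z^2_2&=Z^0_0+K_X(\Phi_0-\Phi_2).
\end{aligned}
\end{equation*}
The coefficients $q_1,q_2,q_3$ of Ref.~\cite{MV} are $4Z^0_0/A$, $-4BZ^1_1$ and $4Z^2_2/J^2$. Moreover, a purely scalar wave has $\hat h=0$, that is $h=2\lambda\chi$, at the leading order. Such an $h$ has no mixed angular components and no trace-free angular part, which is the gauge found in Ref.~\cite{MV}.

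\section{DPSV trick in $\mathcal{L}_4$}
\label{sec:L4}

Let $G_{5X}=0$ in an open range of $(\pi,X)$, and put $\hG=G_4-XG_{5\pi}$. Then $a=\hG-2X\hG_X$, $b=-\hG_X$, $c=0$ and $\det C=a^3\hG$, so $a\neq0$. Since $ab_X-ba_X=-\frac12(\hG^2)_{XX}$, eq.~\eqref{eq:D} becomes
\begin{equation}
\label{eq:DL4}
D=\bar\lambda C-\frac{(\hG^2)_{XX}}{2a}\,P\Phi,\qquad
\bar\lambda=\frac{a_X\Phi+mg}{a}+\frac{an-bm}{a^2}\,P .
\end{equation}

If $\hG^2=\omega_0(\pi)+\omega_1(\pi)X$, the criterion~\eqref{eq:crit} holds on every background, with arbitrary $F$ and $K$. The curvature then drops out even from the non-linear combination $S-\bar\lambda E$. These are the generalized DBI Galileons, for which the latter property was noticed in Ref.~\cite{BZ}. For positive $\omega_0$ and $\hG$ they are disformally related to $\mathcal{L}_3$~\cite{ZKM,BL}.

If $(\hG^2)_{XX}\neq0$, the trick works if and only if $P\Phi$ is a multiple of $C$. This is trivially so where $d\pi=0$. Where $d\pi\neq0$, let $\Sigma$ be the tangent space to the level surface of $\pi$. In a coframe containing $d\pi$ one sees that a symmetric tensor $V$ obeys $PV=0$ if and only if $V|_\Sigma=0$. Note also that $C|_\Sigma=ag|_\Sigma$. Hence, if
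\begin{equation}
\label{eq:umbilic}
\Phi|_\Sigma=\vartheta\,g|_\Sigma
\end{equation}
for some number $\vartheta$, then $P\Phi=(\vartheta/a)PC$ and the trick works.

Conversely, let $P\Phi=\lambda'C$. Multiplying by the $(1,0)$-form $d\pi$ we get $(d\pi\,\lambda')C=0$, so $d\pi\,\lambda'=0$ by (a). Since $\lambda'$ is symmetric, it is proportional to $P$, say $\lambda'=(\vartheta/a)P$. Then $P(\Phi-\vartheta C/a)=0$, which is eq.~\eqref{eq:umbilic}.

The tensor $\Phi|_\Sigma$ is proportional to the second fundamental form of the level surface, so eq.~\eqref{eq:umbilic} says that this surface is umbilic. Thus, \emph{in $\mathcal{L}_4$ the trick works at a point if and only if $(\hG^2)_{XX}=0$, or $d\pi=0$, or the level surface of $\pi$ is umbilic there.}

This explains the contrast observed in Ref.~\cite{MV}. The slices of an FLRW universe are umbilic. For the background~\eqref{eq:metric} umbilicity means $\Phi_0=\Phi_2$, so the condition for the trick is
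\begin{equation}
\pi'\,(\hG^2)_{XX}\left(\frac{A}{J^2}\right)'=0 .
\end{equation}
The zeros of the last factor are the photon spheres~\cite{CVE}.

\section{DPSV trick in $\mathcal{L}_5$}
\label{sec:L5}

For $c\neq0$ the tensor $D$ contains the background curvature, so $\cW\neq0$ for a generic off-shell configuration. On a spherically symmetric solution, however, the curvature is not independent of $\Phi$. We have to use the background equations, and we begin by describing their solutions.

We choose the radial coordinate so that $B=1$. The argument also covers $B=-1$, $A<0$, which describes the homogeneous region behind a horizon and has $X>0$. With $k_0=A'/(2A)$ and $k_2=J'/J$, the curvature components at $\pi'\neq0$ are
\begin{equation}
\label{eq:curv}
\cR_{01}=-B(k_0'+k_0^2),\qquad \cR_{12}=-B(k_2'+k_2^2),\qquad
\cR_{02}=\frac{\Phi_0\Phi_2}{2X},\qquad \cR_{23}=\frac1{J^2}+\frac{\Phi_2^2}{2X}.
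\end{equation}
Second radial derivatives occur only in $\cR_{12}=\cR_{13}$, $\cR_{01}$ and $\Phi_1$, each of which comes with $\epsilon_1$. So they are absent from $E^1_1$, and they enter $E^0_0$, $E^2_2$ and $S$ linearly, with the matrix
\begin{equation}
\mathcal J=\frac{\partial(E^0_0,E^2_2,S)}{\partial(\cR_{12},\cR_{01},\Phi_1)}=
\begin{pmatrix}2C_2&0&D_{23}\\ C_0&C_2&D_{02}\\ 2D_{02}&D_{23}&(E_X)^1_1\end{pmatrix}.
\end{equation}
We call a vacuum solution \emph{regular} at a given radius if $\pi'$, $\det C$ and $\det\mathcal J$ are non-zero there. Where the trick works one has $\det\mathcal J=2C_2^2Z^1_1$, so the last condition only asks for a non-vanishing radial gradient term in eq.~\eqref{eq:Z}.

We fix the sign of $\pi'$ and call the values $(\pi,X,\Phi_0,\Phi_2)$ at such a radius \emph{regular data}. They form an open set. Indeed, $E^1_1$ depends only on the data and on $J$, and it is linear in $J^{-2}$ with coefficient $C_0\neq0$. So for all nearby data the constraint $E^1_1=0$ determines $J$. Since $\det\mathcal J\neq0$, the equations $E^0_0=E^2_2=S=0$ are a non-singular first-order system for $(\pi,\pi',J,k_0,k_2)$, which has a unique local solution. On this solution eq.~\eqref{eq:noether} gives $(E^1_1)'+(k_0+2k_2)E^1_1=0$, so the constraint is preserved.

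Suppose now that the trick works on a non-empty open set of regular data on which $c\neq0$. We shall reach a contradiction.

First, we expand the field equations in powers of $C$ instead of $\Phi$. Put
\begin{equation*}
u=\frac ac,\qquad w=\frac bc,\qquad U=ug+wP,\qquad \Psi=\frac Cc=\Phi+U .
\end{equation*}
The Taylor expansion of eq.~\eqref{eq:E} about $\Phi=-U$ is
\begin{equation}
\label{eq:EPsi}
E=c\Psi(\cR+Mg)+\frac{c_X}{6}\Psi^3+\frac c2U_X\Psi^2+Tg^2,\qquad M=\mu g+\nu P,\qquad T=\frac\sigma3\,g+\eta P,
\end{equation}
where
\begin{equation}
\label{eq:MT}
\begin{aligned}
c\mu&=m-\tfrac12(cu^2)_X, &\qquad \sigma&=3p-3mu+c_Xu^3+\tfrac32cu^2u_X,\\
c\nu&=n-(cuw)_X, &\qquad \eta&=q-nu-mw+c_Xu^2w+\tfrac12c\,(u^2w)_X .
\end{aligned}
\end{equation}
Differentiating eq.~\eqref{eq:EPsi}, with $\Psi_X=U_X$, we obtain
\begin{align}
\label{eq:DPsi}
D&=c(\cR+Mg)+\frac{c_X}{2}\Psi^2+cU_X\Psi,\\
E_X&=(c_X\Psi+cU_X)(\cR+Mg)+\frac{c_{XX}}{6}\Psi^3+\left(c_XU_X+\frac c2U_{XX}\right)\Psi^2+c\,(U_X^2+M_Xg)\Psi+T_Xg^2.\nonumber
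\end{align}
We trade $\cR$ for $D$ by means of eq.~\eqref{eq:DPsi}. Then
\begin{align}
\label{eq:ED}
E&=\Psi D-\Psi^2L+Tg^2,\qquad L\equiv\frac{c_X}{3}\Psi+\frac c2U_X,\\
\label{eq:SD}
S&=\frac{D^2}{2c}+\left(\frac{c_{XX}}{24}-\frac{c_X^2}{8c}\right)\Psi^4+\frac16(cU_{XX}-c_XU_X)\Psi^3+\frac c2M_Xg\Psi^2+T_Xg^2\Psi+s(\pi,X).
\end{align}
Eq.~\eqref{eq:SD} holds because its right-hand side satisfies the relations~\eqref{eq:SRSPhi}. These fix $S$ up to the function $s$, whose form we do not need.

Second, we impose the criterion~\eqref{eq:crit}. Writing $c\lambda=L+\rho$, we have
\begin{equation}
\label{eq:Drho}
D=\Psi(L+\rho),
\end{equation}
and the equations $E=0$, $S=0$ turn into
\begin{equation}
\label{eq:rho}
\Psi^2\rho=-Tg^2,\qquad N=\frac{\rho\,Tg^2}{2c}.
\end{equation}
Here we used $D^2=\Psi^2L^2-(2L+\rho)Tg^2$ and introduced
\begin{equation}
\label{eq:N}
N=\frac1{24}\left(c_{XX}-\frac{5c_X^2}{3c}\right)\Psi^4+\frac c6U_{XX}\Psi^3+\frac c8\left(4M_Xg+U_X^2\right)\Psi^2+\left(T_X-\frac{c_X}{3c}T\right)g^2\Psi+\tilde s(\pi,X).
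\end{equation}

Let $(\Psi_0,\Psi_1,\Psi_2,\Psi_3)=(x,z,y,y)$, so that $\Delta\equiv xy^2z\neq0$. At fixed $(\pi,X)$ the variables $x=\Phi_0+u$ and $y=\Phi_2+u$ range over an open set. The polynomial $N$ is of degree at most one in each $\Psi_i$ and is symmetric in $\Psi_0,\Psi_2,\Psi_3$. Hence $N=zN_1+N_0$, where $N_0$ and $N_1$ are linear combinations of
\begin{equation}
\label{eq:basis}
1,\qquad x+2y,\qquad 2xy+y^2,\qquad xy^2
\end{equation}
with coefficients depending on $\pi$ and $X$ only.

The components of $Tg^2$ are $(Tg^2)^i_i=2\tau_i$, where $\tau_1=\sigma$ and $\tau_0=\tau_2=\tau_3=\tau\equiv\sigma-2X\eta$. With $\rho_i=\Psi_ir_i$, the first of eqs.~\eqref{eq:rho} reads $\sum_{j\neq i}r_j=-\tau_i\Psi_i/\Delta$. Its solution is
\begin{equation}
\label{eq:r}
r_i=\frac1\Delta\left[\tau_i\Psi_i-\frac{\tau(x+2y)+\sigma z}{3}\right].
\end{equation}
Since $\rho\,Tg^2=2\sum_i\tau_i\Psi_ir_i$, the second of eqs.~\eqref{eq:rho} becomes
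\begin{equation}
\label{eq:II}
\tfrac32c\,xy^2z\,(zN_1+N_0)=\tau^2(x-y)^2-\sigma\tau z(x+2y)+\sigma^2z^2 .
\end{equation}

Third, the curvature given by eqs.~\eqref{eq:DPsi} and~\eqref{eq:Drho} must agree with the last two formulas in eq.~\eqref{eq:curv}. The $02$- and $23$-components give
\begin{equation}
\label{eq:gauss}
f(x,y)=xy\,(r_0+r_2),\qquad f(y,y)+\frac{c}{J^2}=2y^2r_2,
\end{equation}
where $f(x,y)=f_2\,xy+f_1(x+y)+f_0$ and
\begin{equation}
\label{eq:f}
f_2=\frac{c}{2X}+\frac{c_X}{3},\qquad f_1=\frac c2\left(u_X-\frac uX\right),\qquad f_0=c\left(\frac{u^2}{2X}+2\mu\right).
\end{equation}
By eq.~\eqref{eq:r}, the first of eqs.~\eqref{eq:gauss} is
\begin{equation}
\label{eq:I}
zQ=\tau(x-y),\qquad Q\equiv3yf(x,y)+2\sigma .
\end{equation}

Note that $\tau$ cannot vanish at any $(\pi,X)$ in our range. If it did, the polynomial $Q$ would vanish on an open set of $(x,y)$, so that $\sigma=0$ and $f\equiv0$. Then $r_i=0$, and the second of eqs.~\eqref{eq:gauss} would give $c/J^2=0$. Hence $\tau\neq0$, and eq.~\eqref{eq:I} with $x\neq y$ shows that $Q$ is not the zero polynomial.

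We now eliminate $z$. In eq.~\eqref{eq:II} we replace $\tau^2(x-y)^2$ by $z^2Q^2$, multiply by $Q/z$ and use eq.~\eqref{eq:I} once more:
\begin{equation}
\label{eq:III}
\tau(x-y)\left[Q^2+\sigma^2-\tfrac32c\,xy^2N_1\right]=Q\left[\sigma\tau(x+2y)+\tfrac32c\,xy^2N_0\right].
\end{equation}
At fixed $(\pi,X)$ both sides are polynomials in $x,y$ that agree on an open set. So eq.~\eqref{eq:III} holds for all $x$ and $y$, whether or not they are realized by a solution.

Setting $y=0$ gives $5\sigma^2\tau x=2\sigma^2\tau x$. Therefore
\begin{equation}
\label{eq:sigma0}
\sigma=0,\qquad \eta=-\frac{\tau}{2X}\neq0
\end{equation}
throughout our range of $(\pi,X)$. Now $Q=3yf$ with $f\not\equiv0$, and eq.~\eqref{eq:III} reduces to
\begin{equation}
\label{eq:IV}
\tau(x-y)\left(6f^2-c\,xN_1\right)=3c\,xy\,fN_0 .
\end{equation}
Setting $x=0$ gives $f(0,y)\equiv0$, so that
\begin{equation}
\label{eq:f0f1}
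f_0=f_1=0,\qquad f_2\neq0 .
\end{equation}
Setting $x=y$ then gives $N_0(y,y)\equiv0$. The polynomials~\eqref{eq:basis} have different degrees, so all coefficients of $N_0$ vanish. By eqs.~\eqref{eq:N} and~\eqref{eq:sigma0}, the coefficient of $x+2y$ is $-4X[\eta_X-c_X\eta/(3c)]$. Hence
\begin{equation}
\label{eq:eta1}
\frac{\eta_X}{\eta}=\frac{c_X}{3c}.
\end{equation}

Finally, we compute $\eta_X$ in another way. Eqs.~\eqref{eq:f} and~\eqref{eq:f0f1} give, locally, $u=\gamma(\pi)X$ and $\mu=-\gamma^2X/4$. Then $a=\gamma Xc$, and the formula for $\mu$ in eq.~\eqref{eq:MT} together with the first two identities~\eqref{eq:ident} yields
\begin{equation*}
m=\frac{\gamma^2X}{4}(3c+2Xc_X),\qquad n=\frac mX+\frac{(\gamma c)_\pi}{2},\qquad b+2Xb_X=\gamma(Xc)_X+c_\pi .
\end{equation*}
The terms of $\eta$ that contain $w$ add up to $\frac14\gamma^2X(b+2Xb_X)$, so eq.~\eqref{eq:MT} becomes
\begin{equation*}
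\sigma=3p-\frac{\gamma^3}{4}\left(3X^2c+2X^3c_X\right),\qquad
\eta=q-\frac{\gamma^3}{4}(X^2c)_X-\frac X4(\gamma^2c)_\pi .
\end{equation*}
We have $(1+2X\partial_X)(X^2c)_X=(3X^2c+2X^3c_X)_X$ and $(1+2X\partial_X)\left[\frac14X(\gamma^2c)_\pi\right]=m_\pi$. By the third identity~\eqref{eq:ident},
\begin{equation*}
\eta+2X\eta_X-\sigma_X=q+2Xq_X-3p_X-m_\pi=0 .
\end{equation*}
Since $\sigma\equiv0$, this gives $\eta_X/\eta=-1/(2X)$. Comparing with eq.~\eqref{eq:eta1} we find $f_2=0$, which contradicts eq.~\eqref{eq:f0f1}.

So if the trick works on an open set of regular data, then $c=0$, and hence $G_{5X}=0$, for all $(\pi,X)$ that occur in this set. Each such $(\pi,X)$ occurs with some $\Phi_0\neq\Phi_2$, and Sec.~\ref{sec:L4} then gives $(\hG^2)_{XX}=0$. The converse follows from eq.~\eqref{eq:DL4}. We have proved our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Consider any Horndeski theory~\eqref{eq:L}. Let $\mathcal O$ be a non-empty open set of regular data of vacuum solutions~\eqref{eq:metric}, and let $\mathcal V$ be its projection to the $(\pi,X)$ plane. The following statements are equivalent:}
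\begin{itemize}
\item[(i)] \emph{the DPSV trick works for all data in $\mathcal O$;}
\item[(ii)] \emph{the conditions~\eqref{eq:main} hold on $\mathcal V$;}
\item[(iii)] \emph{the trick works at every point of every background where $(\pi,X)\in\mathcal V$ and $\det C\neq0$.}
\end{itemize}
\emph{If $C$ is Lorentzian on $\mathcal O$, they are also equivalent to the absence of birefringence for all data in $\mathcal O$.}
\medskip

The function $W$ in eq.~\eqref{eq:W} depends continuously on regular data. So if the Lagrangian functions are analytic on a connected domain, there are only two possibilities. Either eq.~\eqref{eq:main} holds identically, or the trick fails on an open dense subset of regular data.

\section{Conclusion}
\label{sec:concl}

We have found the exact scope of the DPSV trick in Horndeski theory for backgrounds with a non-degenerate effective metric $C$. The trick can be carried out precisely when the tensor~\eqref{eq:D} is a multiple of $C$. When this holds in a region of a solution with Lorentzian $C$, the trick is justified by the gauge $H_\nu=0$ of eq.~\eqref{eq:gauge} and yields the acoustic metric~\eqref{eq:Z}. The breakdown in $\mathcal{L}_4$ reported in Ref.~\cite{MV} is generic, and its only exceptions at $\pi'\neq0$ are the zeros of $(\hG^2)_{XX}$ and the photon spheres.

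Static, spherically symmetric solutions turn out to be a complete test. If the trick works on an arbitrarily small open family of regular ones, the theory is a generalized DBI Galileon in that range of fields, and no choice of $F$, $K$ and $G_4$ can compensate for $G_{5X}\neq0$. Equivalently, these are the only Horndeski theories without gravitational birefringence, a property they share with Born--Infeld electrodynamics~\cite{Boillat}. Other theories may still have special solutions on which the trick works, and in the spherically symmetric case eq.~\eqref{eq:W} detects them. Like the trick itself, our results concern high momenta only.

\end{document}
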